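\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calO{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Div}{\textup{Div}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Spec}{\textup{Spec}\,}
\newcommand{\dv}{\textup{div}}
\newcommand{\tr}{\textup{tr}\,}
\newcommand{\sgn}{\textup{sgn}}

\title{Homological blocks and Milnor numbers of curves on surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

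\begin{document}

\begin{abstract}
We give a geometric definition of the $q$-series $\Zh$ of Gukov, Pei, Putrov and Vafa for the link of a normal surface singularity. The coefficients of its one-sided expansion are, up to sign, the Euler characteristics of the spaces of curve germs on the singularity with a fixed Milnor number. The homotopy types of these spaces depend only on the link. For Seifert homology spheres the resulting series is $\Zh$ itself, and it counts functions on the singularity by their Milnor numbers. In general $\Zh$ is an average of such series corrected by linking numbers. The formula extends to every simple Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset(\CC^2,0)$ be an irreducible curve germ, and let $A_C(t)$ be the Alexander polynomial of its knot. Campillo, Delgado and Gusein-Zade \cite{CDG1} found that $A_C$ counts the other curve germs in the plane:
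\begin{equation}\label{CDG}
\frac{A_C(t)}{1-t}=\sum_{k\geq0}\chi\bigl\{[f]\in\PP\calO_{\CC^2,0}: C\cdot\dv(f)=k\bigr\}\,t^k .
\end{equation}
Here each set is the preimage of a constructible subset of $\PP(\calO_{\CC^2,0}/I)$ for some ideal $I$ of finite colength, and $\chi$ is the Euler characteristic of that subset.

In this note we prove a formula of the same kind for a quantum invariant of closed three-manifolds. Let $X$ be a normal complex surface singularity whose link $Y$ is a rational homology sphere. The dual graph of a good resolution is a tree. Let $V$ be its set of vertices, $s=|V|$, $\delta=(\delta_v)$ the vector of valencies and $M$ the intersection matrix. Every negative definite plumbing tree occurs in this way. For a coset $a\in(\delta+2\ZZ^V)/2M\ZZ^V$, Gukov, Pei, Putrov and Vafa \cite{GPPV} (see also \cite{GM}) define the {\em homological block}
\begin{equation}\label{Zhat}
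\Zh_a(q)=q^{-\frac{3s+\tr M}{4}}\ \textup{v.p.}\oint\prod_{v\in V}\frac{dz_v}{2\pi iz_v}\,(z_v-z_v^{-1})^{2-\delta_v}\sum_{\ell\in a}q^{-\frac14\ell^tM^{-1}\ell}z^\ell .
\end{equation}
The principal value is the average of the integrals over the $2^s$ tori $|z_v|=1\pm\epsilon$. We write $\Zh^+_a$ for the {\em one-sided} block, in which only the torus $|z_v|=1+\epsilon$ is used. If at most one vertex has valency $\geq3$, then $\Zh_a=\frac12(\Zh^+_a+\Zh^+_{-a})$. In particular $\Zh=\Zh^+$ for Seifert homology spheres.

Radial limits of the $\Zh_a$ give the Witten--Reshetikhin--Turaev invariants of $Y$ \cite{Mu}. Their coefficients were predicted in \cite{GPPV} to be Euler characteristics. However, \eqref{Zhat} is only a recipe attached to a graph, and it has been an open problem to find geometric objects that it counts (compare \cite[\S1.2]{Ne}). We show that it counts curves on $X$.

A reduced curve germ $D\subset X$ has a class $[D]\in H_1(Y,\ZZ)=\ZZ^V/M\ZZ^V$, a number of branches $r(D)$, and a Milnor number $\mu(D)\in\QQ$, which is the usual one when $D$ is cut out by a function (see \S\ref{ss:milnor}). We allow the empty curve, with $r=0$ and $\mu=1$. Let $\calC_{h,\mu}$ be the space of reduced curves of class $h$ and Milnor number $\mu$; its finite-dimensional models are defined in \S\ref{ss:space}. The sign $(-1)^{r(D)}$ is constant on $\calC_{h,\mu}$, and we denote it by $\varepsilon_{h,\mu}$. Put
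\begin{equation*}
a(h)=2h+(\delta_v-2)_{v\in V},\qquad \Delta=\frac12-\frac{K^2+s}{4},
\end{equation*}
where $K$ is the canonical cycle of the resolution. The number $\Delta$ does not depend on the resolution.

\begin{theorem}\label{th:main}
Let $X$ be a normal surface singularity whose link $Y$ is a rational homology sphere, and let $h\in H_1(Y,\ZZ)$.
\begin{enumerate}
\item Each $\calC_{h,\mu}$ has the homotopy type of a finite CW complex. This homotopy type depends only on $h$, $\mu$ and the graph of the minimal good resolution.
\item We have
\begin{equation}\label{main}
\Zh^+_{a(h)}(q)=q^\Delta\sum_\mu\varepsilon_{h,\mu}\,\chi(\calC_{h,\mu})\,q^{\mu-1}.
\end{equation}
\end{enumerate}
\end{theorem}

The graph in (1) is determined by the oriented manifold $Y$ \cite{Neu}. Thus the collection of groups $H^*(\calC_{h,\mu})$ is a topological invariant of $Y$ which categorifies $\Zh^+$. We do not claim that these groups are the spaces of BPS states of \cite{GPPV}, and we do not construct cobordism maps.

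If the graph has several vertices of valency $\geq3$, the principal value involves further contours. Each of them counts the same curves, with the exponent corrected by a linking number (Theorem \ref{th:pv}).

For two large classes of singularities, the formula can be written in terms of the local ring alone. Let $\calF_\mu\subset\PP\calO_X$ be the set of functions, up to a scalar, which vanish at the singular point, have reduced zero divisor and have Milnor number $\mu$.

\begin{theorem}\label{th:fun}
Suppose that $X$ is rational, or that $X$ is weighted homogeneous and $Y$ is a rational homology sphere. Then
\begin{equation}\label{fun}
\Zh^+_{a(0)}(q)=q^\Delta\Bigl(1+\sum_{\mu\geq0}\chi(\calF_\mu)\,(-q)^{\mu-1}\Bigr).
\end{equation}
In particular, this computes $\Zh$ for every Seifert homology sphere, oriented as a singularity link.
\end{theorem}

For example, the link of $x^2+y^3+z^5=0$ is the Poincar\'e sphere. Its block is, up to normalization and the constant term, the false theta function of Lawrence and Zagier \cite{LZ}:
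\begin{equation*}
\Zh(q)=q^{-3/2}(1-q-q^3-q^7+q^8+q^{14}+\cdots).
\end{equation*}
The functions $z,y,x,yz,xz$ have Milnor numbers $2,4,8,9,15$ and account for the terms shown.

We also determine the leading term of $\Zh^+_{a(0)}$ (Corollary \ref{c:lead}), and extend \eqref{main} to all simple Lie algebras (Theorem \ref{th:rank}).

The closest earlier results are the following. Campillo, Delgado and Gusein-Zade \cite{CDG2} computed the Poincar\'e series of a rational singularity by passing from curves to symmetric products of the exceptional components, and we follow their strategy. Gukov, Katzarkov and Svoboda \cite{GKS} studied $\Zh$ by means of splice diagrams and related the integrand of \eqref{Zhat} to the topological Poincar\'e series. The invariance of the one-sided block under changes of the graph is due to Akhmechet, Johnson and Krushkal \cite{AJK}. Gorsky \cite{Go} studied motivic integrals involving the Milnor number of plane curves. For complements of fibered knots, Park \cite{P2} has related the analogue of $\Zh$ to a count of loops of a flow.

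\subsection{Idea of the proof}
A curve on $X$ cuts out a Cartier divisor on each thickening of the exceptional curve $E$. These divisors form open subsets of Hilbert schemes, which were studied by Nagy and N\'emethi \cite{NN}. The Milnor number is the sum of a quadratic function of the multidegree, which is the exponent in \eqref{Zhat} up to a constant, and of nonnegative local terms (Lemma \ref{l:milnor}). Local torus actions show that the curves with a nonzero local term contribute nothing to the Euler characteristic (Proposition \ref{p:euler}). The remaining curves fiber over configuration spaces of points of $E$, and a formula of Macdonald type produces the integrand of \eqref{Zhat}. The homotopy type is topological because the points where a curve meets $E$ cannot collide while the Milnor number stays constant (Proposition \ref{p:top}).

\section{Curves with fixed Milnor number}

\subsection{Curves and resolutions}
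In this section $X$ is any normal complex surface singularity, with no assumption on its link. We only use resolutions $\tX\to X$ whose exceptional curve $E=\sum_{v\in V}E_v$ is nonempty. If $X$ is smooth, its minimal good resolution means the blow-up of the point. A resolution is {\em good} if $E$ has simple normal crossings. In that case let $E_v^\circ$ be the complement in $E_v$ of the other components, and put
\begin{equation*}
e_v=\chi(E_v^\circ)=-(K+E)\cdot E_v .
\end{equation*}

A {\em curve} on $X$ is an effective Weil divisor $D$ on $\Spec\widehat{\calO}_X$. Giving $D$ is the same as giving its strict transform $\tD$, which is a finite collection of formal curve germs at points of $E$ with no component in $E$. The {\em multidegree} of $D$ is
\begin{equation*}
n(D)=(\tD\cdot E_v)_{v\in V}\in\ZZ_{\geq0}^V,
\end{equation*}
and $[D]$ is its image in $\ZZ^V/M\ZZ^V$. For $n=n(D)$, let $l=\sum m_vE_v$ be the rational cycle with $l\cdot E_v=-n_v$ for all $v$. Thus $m=-M^{-1}n$, and $\tD+l$ is Mumford's pullback of $D$. The cycle $l$ is integral if and only if $[D]=0$. If $D\neq0$, all $m_v$ are positive.

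\subsection{The Milnor number}\label{ss:milnor}
For a reduced curve $D$ define
\begin{equation}\label{nu}
\nu(D)=l\cdot(K-l)+\sum_{p\in\tD\cap E}\bigl(\mu_p(\tD)-1\bigr),\qquad \mu(D)=\nu(D)+1,
\end{equation}
where $\mu_p$ is the Milnor number of a plane curve germ. If $D+D'$ is reduced, we put
\begin{equation*}
D\cdot D'=\tfrac12\bigl(\nu(D+D')-\nu(D)-\nu(D')\bigr)=\tD\cdot\tD'-l\cdot l'.
\end{equation*}
This is Mumford's intersection number.

On a good resolution, let $i_p=(\tD\cdot E)_p$. We call $D$ {\em transversal} if $i_p=1$ for all $p\in\tD\cap E$. Put
\begin{equation}\label{Q}
Q(n)=l\cdot(K+E-l)=\sum_vm_v(n_v-e_v)=e^tM^{-1}n-n^tM^{-1}n .
\end{equation}
Since $M$ is negative definite, $Q$ has finite sublevel sets.

\begin{lemma}\label{l:milnor}
Let $D$ be a reduced curve.
\begin{enumerate}
\item The number $\nu(D)$ does not depend on the resolution.
\item On a good resolution,
\begin{equation*}
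\nu(D)=Q(n(D))+\sum_{p\in\tD\cap E}\kappa_p,\qquad\kappa_p=\mu_p(\tD)+i_p-1\geq0 .
\end{equation*}
In particular $\nu(D)=Q(n(D))$ if and only if $D$ is transversal.
\item If $D=\dv(f)\neq0$, then $1-\mu(D)$ is the Euler characteristic of the Milnor fiber of $f$.
\item The parity of $r(D)$ is determined by $[D]$ and $\nu(D)$. If $[D]=0$, then $\nu(D)$ is an integer of the same parity as $r(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be the blow-up of a point $p\in E$, with exceptional curve $F$, and let $k$ be the multiplicity of $\tD$ at $p$. Then $l$ and $K$ are replaced by $\sigma^*l+kF$ and $\sigma^*K+F$. So the first term of \eqref{nu} increases by $k(k-1)$. By Milnor's formula, the second term equals $2\delta(\tD)-r(D)$, where $\delta(\tD)$ is the total delta invariant. It therefore decreases by $k(k-1)$.

(2) We have $l\cdot E=-\sum_p i_p$, which gives the formula. Also $\kappa_p=0$ exactly when $i_p=1$.

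(3) Choose a good resolution on which $D$ is transversal. Then $m_v$ is the order of $f$ along $E_v$, and $-\nu(D)=\sum m_v\,\chi(E_v^\circ\setminus\tD)$ by (2) and \eqref{Q}. This is A'Campo's formula \cite{AC} for the Euler characteristic of the Milnor fiber.

(4) We have $\nu(D)+r(D)=l\cdot(K-l)+2\delta(\tD)$. Adding an integral cycle $l_0$ to $l$ changes $l\cdot(K-l)$ by $l_0\cdot(K-l_0)-2\,l\cdot l_0$, which is an even integer.
\end{proof}

\subsection{Truncation}
Fix a good resolution. An integral cycle $Z=\sum z_vE_v\geq E$ is a projective curve. Let $\Div^n(Z)$ be the variety of effective Cartier divisors of multidegree $n$ on $Z$. It is open in a Hilbert scheme of points of $Z$. The {\em truncation} $D\mapsto\tD\cap Z$ maps the curves of multidegree $n$ onto $\Div^n(Z)$, because local equations can be lifted.

A set $S$ of curves is a {\em cylinder} if, for some $Z$, it is the preimage of a constructible subset $S_Z$ of a finite union of the $\Div^n(Z)$. We put $\chi(S)=\chi(S_Z)$, using the additive Euler characteristic. The same definitions apply to tuples of curves. For a function $\varphi$ whose level sets are cylinders we write $\int\varphi\,d\chi=\sum_cc\,\chi(\varphi^{-1}(c))$.

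We will use two standard facts. If all fibers of a constructible map $A\to B$ have Euler characteristic $c$, then $\chi(A)=c\,\chi(B)$. If a constructible set $A$ is invariant under an algebraic action of a torus $T$, then $\chi(A)=\chi(A^T)$.

\begin{lemma}\label{l:trunc}
\begin{enumerate}
\item The map $\Div^n(Z+E_v)\to\Div^n(Z)$ is a locally trivial bundle of affine spaces.
\item The class of cylinders and the function $\chi$ on it depend neither on $Z$ nor on the good resolution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is in \cite[\S3]{NN}; we recall the reason. Let $\calO$ be the completed local ring of $\tX$ at a point of the divisor. Let $f,z,x\in\calO$ be equations of the divisor, of $Z$ and of $E_v$. The lifts of the divisor have equations $f+zg$. Since $f$ and $z$ are coprime and $x$ divides $z$, two elements $g$ give the same lift exactly when they agree in $\calO/(f,x)$. Locally on $\Div^n(Z)$ the equations $f$ can be chosen to vary holomorphically. So the map is a torsor under a vector bundle of rank $n_v$.

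(2) Independence of $Z$ follows from (1). It remains to compare $\tX$ with its blow-up $\sigma$ at a point $p\in E$. Let $F$ be the exceptional curve, and let $(\calO,\mm)$ be the completed local ring at $p$. Fixing the multidegree on the blow-up amounts to fixing $n$ and the multiplicity $k\leq\sum n_v$ of $\tD$ at $p$. Take $Z$ so large that its equation $z$ lies in $\mm^{k+1}$. We compare the truncations to $Z$ and to $\sigma^*Z$. They agree away from $p$.

At $p$, the curve $\tD$ has an equation $f\in\mm^k\setminus\mm^{k+1}$. Its strict transform is the zero scheme of $f$ regarded as a section of $\calO(-kF)$. On the blow-up of $\Spec\calO$ we have
\begin{equation*}
H^0(\calO_{\sigma^*Z})=\calO/z\calO,\qquad H^0(\calO_{\sigma^*Z}(-kF))=\mm^k/z\mm^k .
\end{equation*}
Hence $f_1$ and $f_2$ have the same truncation to $\sigma^*Z$ if and only if $f_1-uf_2\in z\mm^k$ for some unit $u$. They have the same truncation to $Z$ if and only if $f_1-uf_2\in z\calO$ for some unit $u$. So the truncation to $2Z$ determines the truncation to $\sigma^*Z$, which in turn determines the truncation to $Z$. These maps are constructible, since all three truncations are algebraic functions of a finite jet of $f$. Therefore the two resolutions have the same cylinders.

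The fiber of the second map over the class of $f$ consists of the classes of $f+zg$ with $g\in\calO$. Suppose $f+zg'-u(f+zg)\in z\mm^k$. Then $u\equiv1$ modulo $z$, and it follows that $g'-g\in\mm^k$. The converse is clear. So the fiber is in algebraic bijection with the affine space $\calO/\mm^k$ and has Euler characteristic one.
\end{proof}

We now compute Euler characteristics. With a view to higher rank, we consider tuples $(D_1,\dots,D_k)$ of curves whose sum $D$ is reduced. The {\em type} of such a tuple, on a fixed good resolution, is the collection
\begin{equation*}
n^j=n(D_j),\qquad r(D_j),\qquad \nu(D_j),\qquad D_j\cdot D_{j'}\quad(j\neq j').
\end{equation*}
The type determines $n=n(D)$ and $\nu(D)$. By Lemma \ref{l:milnor}(2), it also determines whether $D$ is transversal.

\begin{prop}\label{p:euler}
The set $S$ of tuples of a given type is a cylinder. If the type is not transversal, then $\chi(S)=0$. For any multidegrees $n^1,\dots,n^k$ there is exactly one transversal type, and for it
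\begin{equation}\label{conf}
\chi(S)=\prod_{v\in V}\frac{e_v(e_v-1)\cdots(e_v-n_v+1)}{n^1_v!\cdots n^k_v!}.
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa=\nu(D)-Q(n)$. Every germ of $\tD$, and hence of every subcurve of $\tD$, has Milnor number at most $\kappa$. Such a germ is determined up to isomorphism by the $(\kappa+1)$-jet of its equation. Its Milnor number and its number of branches are constructible functions of this jet. For $Z\geq(\kappa+2)E$ the truncation determines the jet up to a unit. So $S$ is a cylinder, defined at the level of $Z$.

Fix a finite set $\Sigma\subset E$, and let $S_{Z,\Sigma}\subset S_Z$ be the locus where $\tD\cap E=\Sigma$. At each $p\in\Sigma$ choose formal coordinates $x,y$ in which $Z$ has equation $x^by^c$, with $b>0$ and $c\geq0$. The torus $T=\prod_{p\in\Sigma}(\CC^*)^2$ rescales these coordinates. It acts algebraically on the tuples of divisors supported on $\Sigma$. It preserves multidegrees and all the local invariants in \eqref{nu}, so it preserves $S_{Z,\Sigma}$.

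Consider a fixed point of $T$ in $S_{Z,\Sigma}$. At $p$, each of its divisors is a principal monomial ideal of finite colength in $\CC[[x,y]]/(x^by^c)$. By Nakayama's lemma this ideal is generated by one monomial. So it is the unit ideal, or $c=0$ and it is generated by a power of $y$. Hence $\Sigma$ contains no node of $E$, and the fixed point is the truncation of a tuple whose members are multiples of the curves $y=0$. This tuple lies in $S$, because $S$ is the full preimage of $S_Z$. Its sum is therefore reduced. So at each $p$ exactly one $\tD_j$ is present, and it is the curve $y=0$. In particular the type is transversal.

For a type which is not transversal, we get $\chi(S_{Z,\Sigma})=0$ for every $\Sigma$, and hence $\chi(S)=0$.

For a transversal tuple we have $r(D_j)=\sum_vn^j_v$, $\nu(D_j)=Q(n^j)$ and $D_j\cdot D_{j'}=-(n^j)^tM^{-1}n^{j'}$. So its type depends only on the $n^j$. The set $S_Z$ maps onto the space of configurations of distinct points with $n^j_v$ points of color $j$ on $E_v^\circ$. Each fiber contains exactly one fixed point of its torus, so it has Euler characteristic one. The space of $n_v$ ordered distinct points of $E_v^\circ$ has Euler characteristic $e_v(e_v-1)\cdots(e_v-n_v+1)$. Dividing by the free action of the permutations which preserve colors gives \eqref{conf}.
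\end{proof}

By the multinomial theorem, the numbers \eqref{conf} have the generating series
\begin{equation}\label{mac}
\sum_{n^1,\dots,n^k}\chi(S)\prod_{v,j}t_{v,j}^{\,n^j_v}=\prod_v(1+t_{v,1}+\cdots+t_{v,k})^{e_v}.
\end{equation}
This is the analogue for reduced divisors of Macdonald's formula \cite{Mac} for symmetric products. The case $k=1$ gives the following statement, which is valid for arbitrary links.

\begin{theorem}\label{th:count}
For every good resolution of a normal surface singularity and every $n\in\ZZ_{\geq0}^V$,
\begin{equation*}
\int_{\substack{D\textup{ reduced}\\ n(D)=n}}(-1)^{r(D)}q^{\nu(D)}\,d\chi=c(n)\,q^{Q(n)},\qquad c(n)=\prod_v(-1)^{n_v}\binom{e_v}{n_v}.
\end{equation*}
\end{theorem}

\begin{proof}
By Proposition \ref{p:euler}, only the transversal type contributes. It has $r=\sum n_v$, $\nu=Q(n)$ and Euler characteristic $\prod\binom{e_v}{n_v}$.
\end{proof}

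\begin{prop}\label{p:top}
Fix a good resolution, and let $S$ be the set of reduced curves with given $n$ and $\nu$. Let $\kappa=\nu-Q(n)\geq0$ and $Z\geq(\kappa+2)E$. Then $S_Z$ is a locally closed subvariety of $\Div^n(Z)$. Its homeomorphism type depends only on $n$, $\nu$, $Z$ and the dual graph, weighted by genera and self-intersections. Its homotopy type does not depend on $Z$.
\end{prop}

\begin{proof}
The last statement follows from Lemma \ref{l:trunc}(1).

Let $D$ be a reduced curve of multidegree $n$ with $\sum\kappa_p\leq\kappa$, and let $p\in\tD\cap E$. Near $p$, the points of $\Div^n(Z)$ close to the truncation of $D$ are cut out by a holomorphic family of functions $f'$ on a ball in $\tX$. Let $f$ be the member corresponding to $D$, and let $w$ be a reduced equation of $E$. We have
\begin{equation*}
\mu_p(wf)=\mu_p(w)+\mu_p(f)+2i_p-1=\mu_p(w)+\kappa_p+i_p .
\end{equation*}
Let $p'$ run over the points of $\{f'=0\}\cap E$ near $p$. Then $\sum i_{p'}=i_p$. So the Milnor numbers of the singular points of $\{wf'=0\}$ on $E$ near $p$ add up to $\mu_p(w)+\sum\kappa_{p'}+i_p$.

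In a small deformation of an isolated hypersurface singularity, the sum of the Milnor numbers on one fiber is at most the original Milnor number. If equality holds, that fiber has only one singular point. This is the non-splitting theorem of Gabrielov, Lazzeri and L\^e; see \cite{Le}. Applying it to $wf$, we get
\begin{equation}\label{semi}
\sum_{p'}\kappa_{p'}\leq\kappa_p .
\end{equation}
If equality holds, there is just one point $p'$, and $p'=p$ when $p$ is a node of $E$.

By \eqref{semi}, the constructible loci $\{\sum\kappa_p\leq\kappa\}$ and $\{\sum\kappa_p\leq\kappa-1\}$ are open in $\Div^n(Z)$. So $S_Z$ is locally closed. Along $S_Z$, equality holds in \eqref{semi} for every $p$. Hence the points of $\tD\cap E$ neither collide nor run into nodes, and their invariants $(i_p,\kappa_p)$ are locally constant. Since the Hilbert scheme is locally a product over the points of the support, $S_Z$ is a finite disjoint union of products of spaces of two kinds.

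The first kind is attached to a node of $E$ lying on $E_u$ and $E_v$. It is the space of divisors on $\Spec\CC[[x,y]]/(x^{z_u}y^{z_v})$ with given $\kappa_p$ and given intersection numbers with the axes. It depends only on these numbers.

The second kind is a space of configurations of distinct points of $E_v^\circ$, in which each point carries a label in a bundle $B_{v,i,k}\to E_v^\circ$. The fiber of this bundle at $p$ is the space of divisors on $Z$ supported at $p$ with $i_p=i$ and $\kappa_p=k$. It is associated with the principal bundle of finite jets of coordinates $(x,y)$ at $p$ in which $E=\{x=0\}$. The structure group is an extension of $(\CC^*)^2$ by a unipotent group, and the latter is contractible. So the principal bundle is determined topologically by the tangent and normal bundles of $E_v^\circ$. These are trivial if $E_v^\circ$ is not compact, and otherwise their degrees are given by the graph. The oriented surfaces $E_v^\circ$ and the list of products which occur are also given by the graph, $n$ and $\nu$. This proves the proposition.
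\end{proof}

\subsection{The spaces $\calC_{h,\mu}$}\label{ss:space}
Take the minimal good resolution. The reduced curves of class $h$ and Milnor number $\mu$ have multidegrees satisfying $Q(n)\leq\mu-1$, and there are finitely many of these. We define $\calC_{h,\mu}$ to be the disjoint union of the corresponding varieties $S_Z$, for $Z$ large. By Proposition \ref{p:top}, its homotopy type does not depend on $Z$. By Lemma \ref{l:trunc}, its Euler characteristic can be computed on any good resolution.

\section{Applications}

From now on the link is a rational homology sphere. Thus the $E_v$ are rational curves, the graph is a tree, $e_v=2-\delta_v$ and $\sum e_v=2$.

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}
Part (1) follows from Proposition \ref{p:top}, because a complex algebraic variety has the homotopy type of a finite CW complex. The ordinary and additive Euler characteristics of such a variety agree. The sign $\varepsilon_{h,\mu}$ is well defined by Lemma \ref{l:milnor}(4).

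For (2), in the region where all $|z_v|>1$ we have
\begin{equation*}
\prod_v(z_v-z_v^{-1})^{e_v}=\sum_{n\geq0}c(n)\,z^{e-2n}.
\end{equation*}
So the integral in \eqref{Zhat} selects the vectors $\ell=2n-e$. Such a vector lies in $a(h)$ exactly when $n$ has class $h$. By \eqref{Q},
\begin{equation*}
-\tfrac14\ell^tM^{-1}\ell=Q(n)-\tfrac14e^tM^{-1}e .
\end{equation*}
Adjunction gives $K\cdot E=-2s-\tr M$ and $(K+E)\cdot E=-2$. Hence
\begin{equation*}
e^tM^{-1}e=(K+E)^2=K^2-2s-\tr M-2,
\end{equation*}
and therefore
\begin{equation}\label{exp}
-\tfrac14\bigl(3s+\tr M+\ell^tM^{-1}\ell\bigr)=\Delta+Q(n).
\end{equation}
We conclude that $\Zh^+_{a(h)}=q^\Delta\sum_{[n]=h}c(n)q^{Q(n)}$. By Theorem \ref{th:count}, this is the right side of \eqref{main}.

\subsection{The principal value}
Fix a good resolution. For a curve $D$ let $\ell(D)=2n(D)-e$, so that $\ell_v(D)=(2\tD+K+E)\cdot E_v$. For $P\subset V$, let $\ell^P(D)$ be obtained from $\ell(D)$ by changing the signs of the coordinates in $P$, and put
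\begin{equation*}
\lambda_P(D)=-\sum_{u\in P,\ v\notin P}(M^{-1})_{uv}\,\ell_u(D)\,\ell_v(D).
\end{equation*}
If $\ell(D)$ is represented in $Y$ by circle fibers over the $E_v^\circ$, then $\lambda_P(D)$ is the linking number of the part lying over $P$ with the rest.

\begin{theorem}\label{th:pv}
For every coset $a$,
\begin{equation*}
\Zh_a(q)=\frac{q^\Delta}{2^s}\sum_{P\subset V}(-1)^{\sum_{v\in P}\delta_v}\int_{\substack{D\textup{ reduced}\\ \ell^P(D)\in a}}(-1)^{r(D)}\,q^{\mu(D)-1-\lambda_P(D)}\,d\chi .
\end{equation*}
\end{theorem}

\begin{proof}
Consider the torus on which $|z_v|<1$ exactly for $v\in P$. The expansion of $(z_v-z_v^{-1})^{e_v}$ for $|z_v|<1$ is obtained from the one for $|z_v|>1$ by inverting $z_v$ and multiplying by $(-1)^{\delta_v}$. So the integral over this torus selects the vectors $\ell^P$, with coefficients $(-1)^{\sum_{v\in P}\delta_v}c(n)$. We have
\begin{equation*}
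-\tfrac14(\ell^P)^tM^{-1}\ell^P=-\tfrac14\ell^tM^{-1}\ell-\lambda_P .
\end{equation*}
By \eqref{exp}, the corresponding exponent of $q$ is $\Delta+Q(n)-\lambda_P$. This function of $n$ has finite sublevel sets, since $M$ is definite. As $\nu(D)\geq Q(n(D))$, the level sets of the integrand in the statement are cylinders. Finally, $\ell^P(D)$ and $\lambda_P(D)$ depend only on $n(D)$, so Theorem \ref{th:count} applies. It remains to average over $P$.
\end{proof}

For $\delta_v\leq2$ the integrand of \eqref{Zhat} has no pole on $|z_v|=1$. So the term indexed by $P$ depends only on which vertices of valency $\geq3$ lie in $P$. If there is at most one such vertex, we may average over $P=\emptyset$ and $P=V$ alone. This gives the identity $\Zh_a=\frac12(\Zh^+_a+\Zh^+_{-a})$ quoted in the introduction.

\subsection{Proof of Theorem \ref{th:fun}}
Use the minimal good resolution. Fix $\mu$ and a multidegree $n\neq0$ of class zero, so that $l$ is integral. Let $S$ be the set of reduced curves with these invariants, and let $\calF\subset\calF_\mu$ be the set of functions whose divisor lies in $S$. The empty curve contributes $1$ to the sum in \eqref{main}, and $\varepsilon_{0,\mu}=(-1)^{\mu-1}$. So it suffices to show that $\chi(\calF)=\chi(S)$.

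Take for $Z$ a large multiple of a cycle whose negative is ample. Then $S$ is defined at the level of $Z$, and $H^1(\tX,\calO(-l-Z))=0$. Write $I(l)=H^0(\tX,\calO(-l))\subset\calO_X$. Then
\begin{equation*}
I(l)/I(l+Z)=H^0(Z,\calO_Z(-l)).
\end{equation*}
The divisor of a function has multidegree $n$ exactly when the function lies in $I(l)$ and its image is a section which does not vanish identically on any $E_v$. So $\calF$ is the preimage of a constructible set $\calF_Z\subset\PP(\calO_X/I(l+Z))$.

Let $S_Z^0\subset S_Z$ be the fiber over $\calO_Z(-l)$ of the Abel map $S_Z\to\Pic^n(Z)$. Taking zero schemes maps $\calF_Z$ onto $S^0_Z$. The fibers are torsors under $H^0(\calO_Z)^\times/\CC^\times$, which is an affine space. Hence $\chi(\calF)=\chi(S_Z^0)$.

Since $H^1(E,\ZZ)=0$, we may identify $\Pic^n(Z)$ with $H^1(\calO_Z)$, taking $\calO_Z(-l)$ as the origin. This space is a quotient of $H^1(\calO_{\tX})$. If $X$ is rational, it is zero, and $S_Z^0=S_Z$.

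If $X$ is weighted homogeneous, then $\CC^*$ acts on $Z$ and on $S_Z$, and the Abel map is equivariant. By \cite{Pin}, the part of weight zero of $H^1(\calO_{\tX})$ is $H^1(C,\calO_C)$, where $C$ is the curve $(X\setminus\{0\})/\CC^*$. This curve is rational, because $Y$ is a rational homology sphere. So the origin is the only fixed point in $\Pic^n(Z)$. Therefore $S_Z\setminus S^0_Z$ has no fixed point, and its Euler characteristic is zero.

In both cases $\chi(\calF)=\chi(S)$, which proves \eqref{fun}. The last assertion of the theorem holds because a Seifert homology sphere is the link of a weighted homogeneous singularity, with a star-shaped graph and a single coset $a$.

\subsection{The leading term}
Harichurn, N\'emethi and Svoboda \cite{HNS} related the leading exponent of $\Zh$ to $K^2+s$ for Seifert manifolds. For the one-sided block this relation holds for all graphs. The reason is that Milnor numbers can be computed on the minimal resolution, even when it is not good.

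\begin{cor}\label{c:lead}
If $X$ is neither smooth nor of type $A_k$, then
\begin{equation*}
\Zh^+_{a(0)}(q)\in q^\Delta\bigl(1+q\,\ZZ[[q]]\bigr).
\end{equation*}
\end{cor}

\begin{proof}
By \eqref{main} and Lemma \ref{l:milnor}(4), it suffices to show that $\nu(D)>0$ for every reduced curve $D\neq0$ of class zero. Evaluate \eqref{nu} on the minimal resolution. There $K$ is nef, all $m_v$ are positive integers, and $\tD$ meets $E$ in at most $\sum n_v$ points. Hence
\begin{equation*}
\nu(D)\geq l\cdot K+\sum_v(m_v-1)n_v\geq0 .
\end{equation*}
Suppose $\nu(D)=0$. Then $K$ is numerically trivial, so $X$ is a rational double point. Moreover $m_v=1$ at some vertex with $n_v>0$. Now $n_u=2m_u-\sum_{u'\sim u}m_{u'}\geq0$ for all $u$. So $v$ has at most one neighbor, and this neighbor has coefficient one. That neighbor has at most one further neighbor, again with coefficient one, and so on. Thus the graph is a chain and $X$ is of type $A_k$, contrary to the assumption.
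\end{proof}

\subsection{Higher rank}
Let $\frg$ be a simple Lie algebra, with root lattice $\Lambda$, Weyl group $W$, Weyl vector $\rho$ and invariant form $(\,,)$. For $w\in W$ put $\beta_w=\rho-w\rho$. If $w\neq1$, this is a nonzero sum of positive roots. Define integers $c(\gamma)$, for $\gamma\in\Lambda^V$, by
\begin{equation*}
\prod_v\Bigl(\sum_{w\in W}\sgn(w)\,x_v^{\beta_w}\Bigr)^{e_v}=\sum_\gamma c(\gamma)\,x^\gamma .
\end{equation*}
For $h\in H_1(Y,\ZZ)\otimes\Lambda$ put
\begin{equation*}
\Zh^{\frg,+}_h(q)=q^{-\frac12(\rho,\rho)(3s+\tr M)}\sum_{[\gamma]=h}c(\gamma)\,q^{-\frac12\sum_{u,v}(M^{-1})_{uv}(\gamma_u-e_u\rho,\ \gamma_v-e_v\rho)} .
\end{equation*}
This is Park's higher rank version \cite{P1} of the integral \eqref{Zhat}, expanded in one Weyl chamber.

Consider reduced curves whose branches are labelled by $W\setminus\{1\}$, that is, tuples $\mathbf{D}=(D_w)_{w\neq1}$ with reduced sum. Put
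\begin{gather*}
[\mathbf{D}]=\sum_w[D_w]\otimes\beta_w,\qquad \sgn(\mathbf{D})=\prod_w\sgn(w)^{r(D_w)},\\
\nu(\mathbf{D})=\frac12\sum_w(\beta_w,\beta_w)\,\nu(D_w)+\frac12\sum_{w\neq w'}(\beta_w,\beta_{w'})\,D_w\cdot D_{w'} .
\end{gather*}
The integral below means the sum over the joint level sets of the invariants $[D_w]$, $r(D_w)$, $\nu(D_w)$ and $D_w\cdot D_{w'}$. These sets do not depend on the resolution. Each of them is a finite union of types, because $\nu(\sum D_w)$ is constant on it.

\begin{theorem}\label{th:rank}
For every $h\in H_1(Y,\ZZ)\otimes\Lambda$,
\begin{equation*}
\Zh^{\frg,+}_h(q)=q^{2(\rho,\rho)\Delta}\int_{[\mathbf{D}]=h}\sgn(\mathbf{D})\,q^{\nu(\mathbf{D})}\,d\chi .
\end{equation*}
Only finitely many level sets make a nonzero contribution to each power of $q$.
\end{theorem}

\begin{proof}
By Proposition \ref{p:euler}, only transversal types contribute. For such a type put $\gamma_v=\sum_wn_v(D_w)\beta_w$. Since $(\beta_w,\beta_w)=2(\rho,\beta_w)$, formula \eqref{Q} gives
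\begin{align*}
\nu(\mathbf{D})&=\sum_{u,v}(M^{-1})_{uv}\Bigl(e_u(\rho,\gamma_v)-\tfrac12(\gamma_u,\gamma_v)\Bigr)\\
&=\tfrac12(\rho,\rho)\,e^tM^{-1}e-\tfrac12\sum_{u,v}(M^{-1})_{uv}(\gamma_u-e_u\rho,\ \gamma_v-e_v\rho).
\end{align*}
A bound on $\nu(\mathbf{D})$ therefore bounds $\gamma$, and hence all the multidegrees. This proves the finiteness statement.

By \eqref{mac} with $t_{v,w}=\sgn(w)x_v^{\beta_w}$, the signed Euler characteristics of the transversal types with a given $\gamma$ add up to $c(\gamma)$. Finally, $3s+\tr M+e^tM^{-1}e=-4\Delta$ by \S\ref{ss:proof}, so the exponents on the two sides agree.
\end{proof}

\begin{thebibliography}{GPPV}

\bibitem[AC]{AC} N. A'Campo, {\em La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem[AJK]{AJK} R. Akhmechet, P. Johnson and V. Krushkal, {\em Lattice cohomology and $q$-series invariants of $3$-manifolds}, J. Reine Angew. Math. 796 (2023), 269--299.

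\bibitem[CDG1]{CDG1} A. Campillo, F. Delgado and S. M. Gusein-Zade, {\em The Alexander polynomial of a plane curve singularity and integrals with respect to the Euler characteristic}, Internat. J. Math. 14 (2003), 47--54.

\bibitem[CDG2]{CDG2} A. Campillo, F. Delgado and S. M. Gusein-Zade, {\em Poincar\'e series of a rational surface singularity}, Invent. Math. 155 (2004), 41--53.

\bibitem[Go]{Go} E. Gorsky, {\em Motivic integrals and functional equations}, St. Petersburg Math. J. 19 (2008).

\bibitem[GKS]{GKS} S. Gukov, L. Katzarkov and J. Svoboda, {\em $\Zh$ and splice diagrams}, preprint (2023).

\bibitem[GM]{GM} S. Gukov and C. Manolescu, {\em A two-variable series for knot complements}, Quantum Topol. 12 (2021), 1--109.

\bibitem[GPPV]{GPPV} S. Gukov, D. Pei, P. Putrov and C. Vafa, {\em BPS spectra and $3$-manifold invariants}, J. Knot Theory Ramifications 29 (2020), 2040003.

\bibitem[HNS]{HNS} S. Harichurn, A. N\'emethi and J. Svoboda, {\em $\Delta$ invariants of plumbed manifolds}, preprint (2024).

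\bibitem[LZ]{LZ} R. Lawrence and D. Zagier, {\em Modular forms and quantum invariants of $3$-manifolds}, Asian J. Math. 3 (1999), 93--107.

\bibitem[L\^e]{Le} L\^e D\~ung Tr\'ang, {\em Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. 35 (1973), 403--409.

\bibitem[Mac]{Mac} I. G. Macdonald, {\em The Poincar\'e polynomial of a symmetric product}, Proc. Cambridge Philos. Soc. 58 (1962), 563--568.

\bibitem[Mu]{Mu} Y. Murakami, {\em A proof of a conjecture of Gukov--Pei--Putrov--Vafa}, Comm. Math. Phys. 405 (2024).

\bibitem[NN]{NN} J. Nagy and A. N\'emethi, {\em The Abel map for surface singularities I. Generalities and examples}, Math. Ann. 375 (2019), 1427--1487.

\bibitem[N\'e]{Ne} A. N\'emethi, {\em Filtered lattice homology of surface singularities}, arXiv:2307.16581.

\bibitem[Neu]{Neu} W. D. Neumann, {\em A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

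\bibitem[P1]{P1} S. Park, {\em Higher rank $\Zh$ and $F_K$}, SIGMA 16 (2020), 044.

\bibitem[P2]{P2} S. Park, {\em Flow loops and quantum groups}, preprint (2026).

\bibitem[Pin]{Pin} H. Pinkham, {\em Normal surface singularities with $\CC^*$ action}, Math. Ann. 227 (1977), 183--193.

\end{thebibliography}

\end{document}
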